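\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{A Short Proof of Equilibrium Existence in Signaling Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of \citet{CNPV}: after schools set fees and monitoring policies, the resulting signaling game has an equilibrium satisfying their extended D1 criterion. One maximization problem replaces the four constructions of the original argument. It handles any number of schools, both sorting and screening, and makes no use of single crossing. We also show that the theorem, as printed, needs a qualification, since some right-continuous monitoring policies admit no such equilibrium. It suffices that each school's effort thresholds form a closed set. More generally, our construction succeeds for every policy profile at which the conclusion of the theorem is true.
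\end{abstract}

\maketitle

\section{Introduction}

In the job market of \citet{Spence}, employers see how much effort a candidate has spent. \citet{CNPV}, henceforth CNPV, let schools decide what employers see, and at what price to the student. Each profile of school policies then starts a different signaling game. To compare policies, CNPV select in every such game an equilibrium that passes an extension of the D1 criterion, which they call an EPBE. Their Theorem 1, on which the solution concept for the whole game rests, states that an EPBE exists after any policy profile.

The difficulty is that the available signals may have gaps and carry different fees, so that least-cost separation may be infeasible or may fail the refinement. CNPV treat monopoly and competition separately. In each, they locate the most demanding signal that a low type would imitate and classify the other signals relative to it. They then build a (semi-)pooling or a separating equilibrium, according to the cost of going further. This leaves four constructions to be verified.

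We use one. Attach to each signal the highest wage, up to the high type's productivity, that does not attract the low type, and let the high type choose her favorite signal. Low types join her until Bayes' rule delivers that wage, or until all of them have joined. Firms attribute every other signal to the type who needs the lower wage to break even on it. These beliefs satisfy D1 by construction, and the optimality of the high type's choice is exactly what deters deviations (Theorem \ref{thm:main}).

The argument also determines the scope of the theorem. Read literally, ``any policy profile'' is too much: a continuous, nondecreasing monitoring policy can leave the subgame without an EPBE (Proposition \ref{prop:examples}). No proof can therefore deliver the unqualified statement. Ours delivers all of it that is true, because the construction applies whenever the subgame has any EPBE (Proposition \ref{prop:necessity}).

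\subsection{Related Literature}

The closest work is Appendix A of CNPV, the only earlier proof of their theorem that we know. We take from it the low type's reservation payoff and the device of letting low types mix so as to produce a target wage. The comparison of break-even wages is a standard way of applying D1 and appears in their inequality (1). Our contribution is the choice of the high type's signal, which removes the case analysis, together with the exact condition for existence.

D1 is due to \citet{BanksSobel} and \citet{ChoKreps}. In finite games, existence can be derived from the strategic stability of \citet{KM}. \citet{ChoSobel} and \citet{Ramey} prove existence and uniqueness under sorting conditions on preferences. Maximizing the high type's payoff subject to the low type's incentive constraint is the classical route to the outcome of \citet{Riley}. We use the same idea, but allow the wage in that problem to fall below the high type's productivity. More recently, \citet{Vaccari} characterizes separating, pooling, and partially pooling D1 outcomes for a family of piecewise linear costs without single crossing, by tracking the high type's cost advantage. We do not rely on any of these results.

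\section{Model}

We recall the subgame of CNPV that follows the schools' choices.

\head{Students:} A student has productivity $\theta_H$ with probability $\lambda\in(0,1)$ and $\theta_L$ otherwise, where $\theta_H>\max\{0,\theta_L\}$. Write
\[
\E\theta=\lambda\theta_H+(1-\lambda)\theta_L,\qquad w_0=\max\{0,\theta_L\}.
\]
Effort $e\ge0$ costs type $\tau\in\{L,H\}$ the amount $c_\tau(e)$. Each $c_\tau$ is continuous and strictly increasing, with $c_\tau(0)=0$. CNPV also require $c_L-c_H$ to be strictly increasing, which we will not need. Like them, we take it that the Riley effort $e^R$, defined by $c_L(e^R)=\theta_H-w_0$, exists.\footnote{This is used only in Step 1 below. The proof in CNPV presupposes efforts $e_i^*$ with $u+f_i+c_L(e_i^*)=\theta_H$, in the notation introduced next. Step 1 works equally well with $e_i^*$ in place of $e^R$.}

\head{Schools:} Each school $i\in\{1,\dots,n\}$ has set a fee $f_i\ge0$ and a right-continuous monitoring policy $M_i$, which maps efforts into a (Hausdorff) space of messages. A \emph{signal} is a pair $s=(i,m)$ with $m\in M_i(\R_+)$, and $S$ is the set of signals. By right-continuity there is a least effort $e_s$ that generates $s$. We call it the \emph{threshold} of $s$, and write $E_i$ for the set of thresholds at school $i$. An optimizing student exerts no more than the threshold, so sending $s$ costs type $\tau$
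\[
C_\tau(s)=f_i+c_\tau(e_s).
\]
Let $\fmin=\min_i f_i$, and let $s_0$ be the zero-effort signal of a cheapest school. Then $C_\tau(s)\ge C_\tau(s_0)=\fmin$ for all $s$ and $\tau$.

\head{Firms:} On seeing $s$, firms assign probability $\mu(s)$ to the high type. They offer the student's expected productivity if it is nonnegative and make no offer otherwise. The student thus receives
\[
\omega(s)=\max\{0,\ \mu(s)\theta_H+(1-\mu(s))\theta_L\}\in[w_0,\theta_H].
\]

\head{Payoffs:} Type $\tau$ obtains $\omega(s)-C_\tau(s)$ from sending $s$, and $0$ from staying out of school. Either type can secure
\[
u=\max\{0,\ w_0-\fmin\}
\]
by the \emph{default action}: stay out if $u=0$, and send $s_0$ if $u>0$.

\subsection{Equilibrium}

In a perfect Bayesian equilibrium (PBE), students use optimal, possibly mixed, strategies and $\mu$ obeys Bayes' rule, i.e., it is a conditional probability of the high type given the signal. For payoffs $(U_L,U_H)$, the \emph{break-even wage} of type $\tau$ at $s$ is
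\[
b_\tau(s)=U_\tau+C_\tau(s).
\]
The wages that make a deviation to $s$ weakly and strictly profitable are, respectively,
\[
D^{\ge}_\tau(s)=\{w\in[w_0,\theta_H]:w\ge b_\tau(s)\},\qquad
D^{>}_\tau(s)=\{w\in[w_0,\theta_H]:w> b_\tau(s)\}.
\]

\begin{definition}[CNPV, Definition 1]
A PBE is an \emph{EPBE} if, at every signal $s$ sent with probability zero, firms put no weight on a type $\tau$ for which $D^\ge_\tau(s)\subsetneq D^>_{\tau'}(s)$ for some type $\tau'$.
\end{definition}

\begin{definition}[Closed Policy]
A monitoring policy $M_i$ is \emph{closed} if its set of thresholds $E_i$ is closed in $\R_+$.
\end{definition}

Policies with finitely many messages are closed. So are nondecreasing policies with values in a grid, and perfect monitoring with or without a cap. Closedness is also automatic if messages are named by their thresholds, as in the appendix of CNPV, and $M_i$ is nondecreasing and right-continuous under those names. In that case $M_i(e)\le e$ and $E_i=\{e:M_i(e)=e\}$. This set contains its increasing limits by monotonicity and its decreasing limits by right-continuity.

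\section{Existence}

If $\fmin>\theta_H$, nobody enrolls, all the sets $D^>_\tau(s)$ are empty, and any beliefs give an EPBE. From now on we assume $\fmin\le\theta_H$. Define
\begin{equation}\label{eq:V}
V_x(s)=\min\{\theta_H,\ x+C_L(s)\}-C_H(s),\qquad
x(s)=\max\{u,\ \E\theta-C_L(s)\}.
\end{equation}
In words, $V_x(s)$ is the most a high type can earn at $s$ without attracting a low type whose payoff is $x$. The number $x(s)$ is the low type's payoff from the better of the default action and full pooling at $s$. We call $s^*\in S$ an \emph{anchor} if it maximizes the function $V_{x(s^*)}$ over $S$.

\begin{theorem}[Existence of EPBE]\label{thm:main}
Every profile of closed policies has an anchor. Every policy profile with an anchor, closed or not, is followed by a subgame that has an EPBE.
\end{theorem}

The proof has three steps: (1) $V_u$ has a maximizer, (2) that maximizer is an anchor, and (3) an anchor yields an EPBE.

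\begin{proof}[Proof of Theorem \ref{thm:main}]\leavevmode
\head{Step 1:} \emph{If all policies are closed, $V_u$ attains its maximum on $S$.}
At school $i$, $V_u$ is a continuous function of the threshold $e$. Since $u+f_i\ge w_0$, for $e\ge e^R$ it equals $\theta_H-f_i-c_H(e)$, which is decreasing. It therefore suffices to maximize over the compact set consisting of $E_i\cap[0,e^R]$ and the least element, if any, of $E_i\cap[e^R,\infty)$. There are finitely many schools.

\head{Step 2:} \emph{If $s^*$ maximizes $V_x$ for some $x\in[u,x(s^*)]$, then $s^*$ is an anchor.}
If $x=x(s^*)$, this is the definition. Otherwise $x(s^*)>u$, so $x(s^*)+C_L(s^*)=\E\theta<\theta_H$. Raising $x$ to $x(s^*)$ then raises $V_x(s^*)$ by exactly $x(s^*)-x$, and every other $V_x(s)$ by at most that amount. Hence $s^*$ remains a maximizer.

\head{Step 3:} \emph{An anchor $s^*$ yields an EPBE.}
Set
\[
U_L=x(s^*),\qquad w^*=\min\{\theta_H,\ U_L+C_L(s^*)\},\qquad U_H=w^*-C_H(s^*).
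\]
That $s^*$ is an anchor means $U_H\ge V_{U_L}(s)$ for all $s$, or equivalently
\begin{equation}\label{eq:key}
b_H(s)\ \ge\ \min\{\theta_H,\ b_L(s)\}\qquad\text{for all }s\in S.
\end{equation}
We have $U_L\ge u$ by definition, and \eqref{eq:key} at $s_0$ gives $U_H\ge\min\{\theta_H-\fmin,U_L\}\ge u$.

Since $\max\{0,\E\theta\}\le w^*\le\theta_H$, there is $q\in[0,1]$ with
\[
\frac{\lambda\theta_H+(1-\lambda)q\,\theta_L}{\lambda+(1-\lambda)q}=w^*.
\]
Let high types send $s^*$. Let low types send $s^*$ with probability $q$ and take the default action otherwise. At $s^*$, firms apply Bayes' rule and so pay $w^*$. At $s\ne s^*$, they believe
\[
\mu(s)=\begin{cases}1&\text{if } b_H(s)<b_L(s),\\ 0&\text{otherwise.}\end{cases}
\]

\smallskip\noindent\emph{Payoffs and Bayes' rule.} High types obtain $U_H$. If $q>0$, then $w^*<\theta_H$, so $s^*$ gives low types $U_L$. If $q<1$, then $w^*>\E\theta$, so $U_L=u$. When $u=0$, this is the payoff from staying out. When $u>0$, the default action is $s_0$, which differs from $s^*$ because $b_L(s_0)=\theta_L<w^*\le b_L(s^*)$. As $U_H\ge u=U_L$, we have $\mu(s_0)=0$. This agrees with Bayes' rule and gives low types $u$.

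\smallskip\noindent\emph{Deviations.} Staying out yields $0\le U_\tau$, so it suffices to check that no wage exceeds either break-even wage. At $s^*$, we have $w^*=b_H(s^*)\le b_L(s^*)$. At any other $s$ with $\mu(s)=0$, the wage is $w_0\le u+\fmin\le b_\tau(s)$. At any other $s$ with $\mu(s)=1$, we have $b_H(s)<b_L(s)$, and \eqref{eq:key} forces $\theta_H\le b_H(s)$.

\smallskip\noindent\emph{Refinement.} At every $s\ne s^*$, firms put all weight on a type $\tau$ with the smallest break-even wage. Thus $D^>_{\tau'}(s)\subseteq D^\ge_\tau(s)$ for both types $\tau'$, which rules out $D^\ge_\tau(s)\subsetneq D^>_{\tau'}(s)$.
\end{proof}

Separation, semi-pooling, and pooling correspond to $q=0$, $q\in(0,1)$, and $q=1$. We never need to determine in advance which of them occurs.

\section{Sharpness}

We now show that Theorem \ref{thm:main} omits no profile for which an EPBE exists. The results of this section play no role in the existence proof, and their proofs are in the appendix.

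\begin{proposition}[Necessity of an Anchor]\label{prop:necessity}
If the subgame following a policy profile has an EPBE, then the profile has an anchor.
\end{proposition}

Intuitively, \eqref{eq:key} must hold in every EPBE. A signal violating it would be attributed to high types, who would then want to send it. It remains to find a signal at which \eqref{eq:key} binds and which accounts for the low type's payoff.

Some restriction on policies is unavoidable. The appendix of CNPV assumes that each $M_i$ is continuous or takes values in a grid, but neither condition is enough.

\begin{proposition}[Non-Existence]\label{prop:examples}
Let $n=1$, $f_1=0$, $\theta_L=1$, $\theta_H=2$, $\lambda=1/2$, $c_L(e)=e$, and $c_H(e)=e/4$. No EPBE exists after either of the following right-continuous policies:
\begin{enumerate}[(i)]
\item the continuous, nondecreasing policy $M_1(e)=\max\{0,e-1\}$;
\item the integer-valued policy with $M_1(e)=k$ on $[a_k,a_{k+1})$ for $k\ge1$, where $a_k=\frac12-2^{-k}$, and $M_1(e)=1$ on $[\frac12,\infty)$.
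\end{enumerate}
\end{proposition}

In (i), high types want the cheapest signal that separates them, and there is none. The construction in CNPV assigns them the infimum of the separating messages, denoted there by $m^*_+$, which this policy never generates. In (ii), any pool is broken by a slightly more demanding signal, and there is no most demanding one. Existence can thus fail through a missing limit of thresholds from either side.

\section{Discussion}

The solution concept that CNPV use for the full game requires an EPBE in every subgame. By Proposition \ref{prop:examples}, the schools' strategy space must in general be restricted for this requirement to be met. Restricting it to closed policies is enough. That class contains the policies CNPV use as equilibrium choices and as deviations: uninformative policies, policies with finitely many cutoffs, and perfect monitoring with or without a cap.

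Steps 2 and 3 use only one property of costs, namely that some signal is cheapest for both types and costs them the same. They use neither an order on signals nor decreasing differences, and so apply unchanged to menus of fees or to multidimensional effort, provided $V_u$ attains its maximum. The argument does rely on there being two types, since a single mixing probability then suffices to produce the wage $w^*$.

\appendix

\section{Proof of Proposition \ref{prop:necessity}}

Fix an EPBE with payoffs $(U_L,U_H)$. Optimality gives $U_\tau\ge u$ and $\omega(s)\le b_\tau(s)$ for all $s$ and $\tau$. Call $s$ \emph{optimal} for $\tau$ if $\omega(s)=b_\tau(s)$. Almost every signal that a type sends is optimal for that type.

\head{Step 1:} \emph{Inequality \eqref{eq:key} holds.}
Suppose $b_H(s)<\min\{\theta_H,b_L(s)\}$. Then $\omega(s)\le b_H(s)<b_L(s)$, so low types send $s$ with probability zero. If high types send it with positive probability, Bayes' rule gives $\mu(s)=1$. If not, the refinement applies at $s$. We have $D^\ge_L(s)\subseteq D^>_H(s)$. Since $b_H(s)\ge\omega(s)\ge w_0$, any wage strictly between $b_H(s)$ and $\min\{\theta_H,b_L(s)\}$ shows that the inclusion is strict, so again $\mu(s)=1$. In both cases $\omega(s)=\theta_H>b_H(s)$, a contradiction.

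Thus $V_{U_L}\le U_H$ on $S$. Any signal $s$ that is optimal for the high type maximizes $V_{U_L}$, because $\omega(s)\le\min\{\theta_H,b_L(s)\}$ gives $U_H=\omega(s)-C_H(s)\le V_{U_L}(s)$.

\head{Step 2:} \emph{If $U_L=u$, there is an anchor.}
If some signal is optimal for the high type, it maximizes $V_u$. Otherwise high types stay out, so $V_u\le U_H=0\le u=V_u(s_0)$ and $s_0$ maximizes $V_u$. By Step 2 of the proof of Theorem \ref{thm:main}, a maximizer of $V_u$ is an anchor.

\head{Step 3:} \emph{If $U_L>u$, there is an anchor.}
All low types enroll. At a signal optimal for them, $\omega(s)=b_L(s)>u+\fmin\ge w_0$, so $\mu(s)>0$ and $\omega(s)$ equals expected productivity. Let $B$ be the set of signals that are optimal for the low type and have $\mu(s)\le\lambda$.

Low types send a signal in $B$ with positive probability. Otherwise almost all of them would send signals in $\{\mu>\lambda\}$, and the share of high types among the senders of those signals would be at most $\lambda$, contrary to Bayes' rule. Since $\mu>0$ on $B$, Bayes' rule implies that high types also send a signal in $B$ with positive probability. Hence some $s^*\in B$ is optimal for the high type, and so maximizes $V_{U_L}$. Moreover,
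\[
u<U_L=\omega(s^*)-C_L(s^*)\le\E\theta-C_L(s^*)\le x(s^*).
\]
By Step 2 of the proof of Theorem \ref{thm:main}, $s^*$ is an anchor. \qed

\section{Proof of Proposition \ref{prop:examples}}

By Proposition \ref{prop:necessity}, it suffices to show that there is no anchor. Identify each signal with its threshold. Here $u=1$ and $\E\theta=3/2$, so \eqref{eq:V} becomes
\[
V_x(e)=\min\{2,\ x+e\}-\tfrac14e,\qquad x(e)=\max\{1,\ \tfrac32-e\}.
\]

\head{Policy (i):} The thresholds are $\{0\}\cup(1,\infty)$. No $e>1$ is an anchor, because $x(e)=1$ and $V_1$ is strictly decreasing on $(1,\infty)$. Nor is $0$ an anchor, because $x(0)=3/2$ and $V_{3/2}(0)=3/2<13/8=V_{3/2}(3/2)$.

\head{Policy (ii):} The thresholds are $0=a_1<a_2<\cdots$, all below $1/2$. For each $k$, we have $x(a_k)=\frac32-a_k$, and $V_{x(a_k)}(a_j)=\frac32-a_k+\frac34a_j$ is strictly increasing in $j$. Hence no $a_k$ is an anchor. \qed

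\end{document}
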